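\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{cla}{Claim}[section]
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}

\title{Circumferences of edge-chromatic critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple graph of maximum degree $\D$ is {\it $\D$-critical} if it is not edge-$\D$-colorable but all its proper subgraphs are. Vizing proved in 1965 that such a graph has a cycle of length at least $\D+1$. We show that, for all large $\D$, every $\D$-critical graph on $n$ vertices has a cycle of length at least $\min\{n,2\D\}$. The term $2\D$ cannot be replaced by $2\D+7$. We also show that the least circumference of a $\D$-critical graph with at least $n$ vertices is
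\[
(1+o(1))\,(2\D+4\log_{\D-1}n)
\]
as $n\to\infty$, uniformly for $3\le\D\le n/2$. This solves asymptotically the problem of bounding the circumference of a critical graph in terms of its order and maximum degree.
\end{abstract}

{\small {\it Keywords:} edge-coloring; critical graphs; circumference; adjacency lemmas}

\section{Introduction}

We consider finite simple graphs. A graph $G$ of maximum degree $\D$ is {\it $\D$-critical} if its chromatic index is $\D+1$ and every proper subgraph of $G$ is edge-$\D$-colorable. Such a graph is 2-connected; see \cite{SSTF} for this and other basic facts. The {\it circumference} $c(G)$ is the length of a longest cycle of $G$. Vizing \cite{V65} proved that
\[
c(G)\ge\D+1
\]
for every $\D$-critical graph $G$. Let $f(n,\D)$ be the least circumference of a $\D$-critical graph with at least $n$ vertices. The following problem goes back to Vizing \cite{V65,V68} and Fiorini \cite{F}.

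\begin{prob}\label{prob}
How large is $f(n,\D)$?
\end{prob}

Fiorini \cite{F} gave a lower bound that is logarithmic in $n$. Bondy and Entringer \cite{BE} proved that every 2-connected graph of order $n$ and maximum degree $\D\ge3$ satisfies
\[
c(G)\ge 4\log_{\D-1}n-4\log_{\D-1}\log_{\D-1}n-O(1).
\]
For large $\D$, these bounds exceed Vizing's only when $n$ is superexponential in $\D$.

More is known for dense graphs. A $\D$-critical graph of order $n$ was shown to be Hamiltonian by Luo and Zhao \cite{LZ} if $\D\ge 6n/7$, by Chen, Chen and Zhao \cite{CCZ} if $\D\ge3n/4$, and by Cao, Chen, Jiang, Liu and Lu \cite{CCJLLh} if $\D\ge 2n/3+12$. It has been conjectured that $\D\ge n/2$ suffices. Recently Chen, Folz and Shan \cite{CFS} proved the Overfull Conjecture for graphs of large order. As we note in Section 3, their theorem and a classical argument of P\'osa give $c(G)\ge\min\{n,2\D\}$ when $n$ is large and $n<3\D$.

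We prove this bound with no restriction on the order. It doubles Vizing's bound, and is the analogue of Dirac's bound $\min\{n,2\delta\}$ with the maximum degree in place of the minimum degree.

\begin{thm}\label{exact}
There is a constant $\D_0$ such that every $\D$-critical graph $G$ of order $n$ with $\D\ge\D_0$ satisfies $c(G)\ge\min\{n,2\D\}$.
\end{thm}

For every $\D\ge3$ there is a $\D$-critical graph with at least $\D(\D-1)$ vertices and circumference at most $2\D+6$ (Claim \ref{example}). Hence $2\D\le f(n,\D)\le 2\D+6$ when $\D\ge\D_0$ and $2\D\le n\le\D(\D-1)$. For larger $n$ the linear and logarithmic terms add up, and we obtain an asymptotic answer to Problem \ref{prob}.

\begin{thm}\label{asym}
For every $\eps>0$ there is an $n_0$ such that, if $n\ge n_0$ and $3\le\D\le n/2$, then
\[
(1-\eps)(2\D+4\log_{\D-1}n)\le f(n,\D)\le 2\D+4\log_{\D-1}n+2 .
\]
\end{thm}

The theorem of \cite{CFS} is used only for graphs with fewer than $3\D$ vertices. For larger graphs we use the regularity lemma, together with two results of Cao, Chen, Jiang, Liu and Lu \cite{CCJLL}. The constant $\D_0$ is therefore very large, and we do not prove the bound of Theorem \ref{exact} for small $\D$.

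Section 2 contains the lemmas, and the two theorems are proved in Sections 3 and 4. We write $d(v)$ for the degree of $v$ in $G$, $d_J(v)$ for its degree in a subgraph $J$, and $e(J)$ for the number of edges of $J$. A {\it $\D$-vertex} or {\it $\D$-neighbor} is a vertex or neighbor of degree $\D$ in $G$. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$.

Let $\mu(J)$ be twice the fractional matching number of $J$. Giving every edge weight $1/\D$ shows that
\begin{equation}\label{mu}
\mu(J)\ge 2e(J)/\D .
\end{equation}
It is well known that some maximum fractional matching, and some minimum fractional vertex cover, take only the values $0,\frac12,1$. By duality, $V(J)$ can be partitioned into sets $S,R,I$ such that
\begin{equation}\label{dual}
\mu(J)=2|S|+|R|\quad\text{and every edge of $J$ with an end in $I$ has its other end in $S$.}
\end{equation}

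\section{Lemmas}

We begin with the known results on critical graphs that we need.

\begin{lem}[Vizing's Adjacency Lemma \cite{V65}]\label{VAL}
If $xy$ is an edge of a $\D$-critical graph, then $y$ has at least $\D-d(x)+1$ $\D$-neighbors other than $x$.
\end{lem}

It follows that $d(x)+d(y)\ge\D+2$ for every edge $xy$, that every vertex has at least two $\D$-neighbors, and that
\begin{equation}\label{few}
\text{every neighbor of a vertex $x$ has at most $d(x)-1$ neighbors of degree less than $\D$.}
\end{equation}
Let $\sigma(v)$ be the number of neighbors of $v$ of degree at least $0.6\D$. Part (a) of the next lemma follows from \cite[Theorem 1]{CCJLL}; we need its coefficient to exceed $2/3$. Part (b) is the case $q=0.6\D$ of \cite[Lemma 4]{CCJLL}.

\begin{lem}[Cao, Chen, Jiang, Liu and Lu \cite{CCJLL}]\label{CC}
Let $G$ be $\D$-critical with $\D\ge66$.
\begin{itemize}
\item[(a)] The average degree of $G$ is at least $0.69\D$.
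\item[(b)] If $xy\in E(G)$ and $d(x)<0.6\D$, then $x$ has at least $\D-\sigma(y)-2$ neighbors $z$ with $\sigma(z)\ge2\D-d(x)-\sigma(y)-4$.
\end{itemize}
\end{lem}

\begin{lem}[Chen, Folz and Shan \cite{CFS}]\label{overfull}
If $n$ is sufficiently large, then every $\D$-critical graph $G$ of order $n<3\D$ is overfull, that is, $n$ is odd and $e(G)>\D(n-1)/2$.
\end{lem}

The next three lemmas concern cycles in arbitrary graphs.

\begin{lem}[P\'osa \cite{P}; see also Bondy \cite{B}]\label{posa}
If $x$ and $y$ are the ends of a longest path in a 2-connected graph $G$ of order $n$, then $c(G)\ge\min\{n,d(x)+d(y)\}$.
\end{lem}

\begin{lem}\label{closure}
Let $H$ be a graph with $m\ge3$ vertices, let $M$ be a matching of $t$ edges in $H$, and let $s\ge0$ satisfy $m\ge2s+t$. If $H$ has minimum degree at least $s+t+1$, and all but at most $s$ vertices have degree at least $(m+t)/2$, then $H$ has a Hamilton cycle containing $M$.
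\end{lem}

\begin{proof}
We use the closure of Bondy and Chv\'atal \cite{BC}. Let $u,v$ be nonadjacent with $d_H(u)+d_H(v)\ge m+t$, and suppose that a Hamilton path $u=v_1,\dots,v_m=v$ contains $M$. At least $t+1$ indices $i$ satisfy $uv_{i+1},vv_i\in E(H)$. One of them has $v_iv_{i+1}\notin M$, and it gives a Hamilton cycle containing $M$. So adding $uv$ does not affect the conclusion.

By such additions, the vertices of degree at least $(m+t)/2$ become a clique, and so get degree at least $m-s-1$. They can then be joined to all vertices. Now all degrees are at least $m-s$, and the graph can be made complete.
\end{proof}

Let $G$ contain a cycle, and take a depth-first search tree of a connected induced subgraph $H$ of $G$. Every edge of $H$ joins a vertex to one of its ancestors. Let $S(v)$ consist of $v$ and its $c(G)-1$ nearest ancestors, or all its ancestors if there are fewer. Then
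\begin{equation}\label{dfs}
\text{every edge of $H$ leaving the subtree rooted at $v$ has its other end in $S(v)$,}
\end{equation}
since any other such edge would close a cycle longer than $c(G)$. This gives a version of the bound of Bondy and Entringer \cite{BE} for a prescribed set of vertices.

\begin{lem}\label{far}
Let $G$ be 2-connected with maximum degree $\D\ge3$, and let $T\subseteq V(G)$ with $|T|\ge2$. Then two distinct vertices of $T$ are at distance at least $2\log_{\D-1}\frac{|T|}{6c(G)}$.
\end{lem}

\begin{proof}
We may assume that $|T|>6c(G)$. In a depth-first search tree of $G$, let $v$ be a lowest vertex whose subtree contains more than half of $T$. By (\ref{dfs}), every component of $G-S(v)$ contains at most half of $T$. Let $r\ge0$ be the largest integer with $3c(G)(\D-1)^r<|T|/2$. A ball of radius $r$ has at most $3(\D-1)^r$ vertices, so more than half of the vertices of $T$ are at distance at least $r+1$ from $S(v)$. Two of them lie in different components of $G-S(v)$, and their distance is at least $2(r+1)$.
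\end{proof}

Our long cycles are assembled from the following pieces. In a graph $G$ of maximum degree $\D$, an {\it $\ell$-cell} is a set $B$ of at least $5\sqrt\D$ vertices with this property: for every $F\subseteq B$ with $|F|\le4\sqrt\D$ and all distinct $u,v\in B\setminus F$, the graph $G[B\setminus F]$ contains a $u$--$v$ path with at most $\sqrt\D$ vertices and a $u$--$v$ path with at least $\ell$ vertices.

\begin{lem}\label{join}
Let $G$ be 2-connected with maximum degree $\D\ge36$, and let $B_1,\dots,B_r$ be disjoint sets such that $B_i$ is an $\ell_i$-cell.
\begin{itemize}
\item[(a)] If $r=1$, then $c(G)\ge\ell_1$.
\item[(b)] If $r=2$ and $B_1,B_2$ are at distance $t$, then $c(G)\ge\ell_1+\ell_2+2t-2$.
\item[(c)] If $r=3$, then either $c(G)\ge\ell_1+\ell_2+\ell_3$, or some set of two vertices meets all paths from $B_1$ to $B_2\cup B_3$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), join the ends of an edge of $G[B_1]$ by a long path. For (b), take two disjoint $B_1$--$B_2$ paths and join their ends by a long path in each cell.

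For (c), form $G^+$ by making each $B_i$ a clique and adding a new vertex $b_i$ adjacent to all of $B_i$. Suppose that some cycle of $G^+$ contains $b_1,b_2,b_3$, and take a shortest one. Each of its three arcs between these vertices meets each $B_i$ in at most two vertices. So the cycle has at most six vertices and three edges in each $B_i$. Replace these edges one at a time by short paths in $G[B_i]$ avoiding the rest of the current cycle. Then replace each $b_i$ by a long path in the same way. At most $6+3\sqrt\D\le4\sqrt\D$ vertices of a cell must be avoided at each step. The result is a cycle of $G$ of length at least $\ell_1+\ell_2+\ell_3$.

Suppose now that there is no such cycle. Since $G^+$ is 2-connected, it has a cycle $C$ through $b_2$ and $b_3$. If there were three paths from $b_1$ to $C$ that are disjoint apart from $b_1$, two of them would end on the same closed $b_2$--$b_3$ arc, and $C$ could be rerouted through $b_1$. By Menger's theorem, some set $X\not\ni b_1$ of at most two vertices meets all paths from $b_1$ to $C$. Now $C$ contains at least three vertices of the clique $B_2\cup\{b_2\}$, and one of them is outside $X$. Hence $X\cap V(G)$ meets every $B_1$--$B_2$ path of $G$. The same holds for $B_3$.
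\end{proof}

Cells are supplied by the next lemma, a form of \L uczak's method \cite{L} of turning connected matchings into long paths. Its proof is given in Section 2.1.

\begin{lem}\label{reg}
Let $0<\beta<1\le K$, and let $\D$ be sufficiently large in terms of $\beta$ and $K$. Let $G$ have maximum degree $\D$, and let $H$ be an induced subgraph with $\D/2\le|V(H)|\le K\D$. Then $H$ has vertex-disjoint subgraphs $J_0,J_1,\dots,J_r$ such that
\begin{itemize}
\item[(a)] at most $\beta\D$ vertices of $H$ belong to none of them;
\item[(b)] $d_{J_i}(v)\ge d_H(v)-\beta\D$ for all $i\ge0$ and $v\in V(J_i)$;
\item[(c)] $J_0$ has no edges, and each $J_i$ with $i\ge1$ has an edge and contains a $(\mu(J_i)-\beta\D)$-cell.
\end{itemize}
\end{lem}

Call a subgraph $J$ of $G$ {\it $\beta$-closed} if it has an edge and $d_J(v)\ge d(v)-\beta\D$ for all $v\in V(J)$. The adjacency lemmas remain approximately true in such a subgraph, and they force a large fractional matching.

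\begin{lem}\label{closed}
Let $0<\beta\le10^{-4}$, and let $J$ be a $\beta$-closed subgraph of a $\D$-critical graph $G$ with $\D\ge66$. Then $\mu(J)\ge(1-2\beta)\D$. If $\mu(J)\le(1+\beta)\D$, then at most $(1+\beta)\D$ vertices $v$ of $J$ satisfy $d(v)>4\beta\D$.
\end{lem}

\begin{proof}
We may assume that $\mu(J)\le(1+\beta)\D$. Take $S,R,I$ as in (\ref{dual}). It suffices to prove that
\begin{equation}\label{SR}
|S|+|R|\ge(1-2\beta)\D .
\end{equation}
Indeed, this gives the lower bound on $\mu(J)$, and also $|S|\le3\beta\D$. Then all vertices of $I$ have degree at most $4\beta\D$ in $G$, while $|S\cup R|\le\mu(J)$.

Suppose that (\ref{SR}) fails. The neighbors in $J$ of a vertex of $R\cup I$ lie in $S\cup R$, so all $\D$-vertices in $V(J)$ belong to $S$. Consider any edge $uv$ of $J$. By Lemma \ref{VAL}, either $d(u)\ge(1-\beta)\D$, or $v$ has more than $\beta\D$ $\D$-neighbors, one of which is then in $J$. In both cases some vertex has degree at least $(1-2\beta)\D>|S\cup R|$ in $J$. Hence $J$ has an edge $xy$ with $x\in I$.

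Since $d(x)\le|S|+\beta\D$, Lemma \ref{VAL} shows that $y$ has at least $\D-|S|-2\beta\D$ $\D$-neighbors in $J$. Thus $|S|\ge(\frac12-\beta)\D$, and so
\[
|S|+|R|=\mu(J)-|S|\le(\tfrac12+2\beta)\D .
\]
Consequently $d(v)\le0.51\D$ for all $v\in R\cup I$, and $\sigma(z)\le|S|+\beta\D\le0.51\D$ for all $z\in V(J)$. By Lemma \ref{CC}(b), $x$ has at least $0.49\D-2>\beta\D$ neighbors $z$ with $\sigma(z)\ge0.98\D-4$. One of them is in $J$, a contradiction.
\end{proof}

The last lemma finds cells in graphs whose order is not bounded in terms of $\D$.

\begin{lem}\label{many}
For $0<\beta\le10^{-4}$ and $L\ge2$ there is a constant $K$ such that the following holds for all sufficiently large $\D$. Let $G$ be $\D$-critical with $c(G)\le L\D$. If $G[A]$ is connected, $|N(A)|\le2$ and $|A|>K\D$, then $A$ contains at least $\max\{3,|A|/(K\D)\}$ disjoint $(1-3\beta)\D$-cells.
\end{lem}

\begin{proof}
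Put $\gamma=\beta/8$, let $k$ be an integer that is large in terms of $\beta$ and $L$, and put $K=6k$. Call a vertex {\it light} if its degree is at most $4\gamma\D$, and {\it heavy} otherwise. No two light vertices are adjacent, and by (\ref{few}) every vertex has fewer than $4\gamma\D$ light neighbors. Let each light vertex $x\in A$ send charge $1/d(x)$ to each neighbor. By (\ref{few}), no vertex receives more than $1$. All the charge goes to $N(A)$ or to heavy vertices of $A$. So $A$ has at least $|A|/2-1\ge|A|/3$ heavy vertices.

Take a depth-first search tree of $G[A]$. While it has more than $k\D$ heavy vertices, choose a lowest vertex $v$ whose subtree has more than $k\D$ heavy vertices. Some union of subtrees rooted at children of $v$ has between $k\D$ and $2k\D$ heavy vertices. Remove this union and call it a {\it part}. By (\ref{dfs}), at most $L\D^2$ edges join it to what remains of the tree.

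If $p$ parts are removed, then $p\ge1$ and $|A|/3\le3k\D p$. The numbers of edges leaving the parts sum to at most $2pL\D^2+2\D\le3pL\D^2$. So at least $p/2$ parts have at most $6L\D^2$ edges leaving them. Since $3p/2\ge|A|/(K\D)$, it suffices to find three disjoint $(1-3\beta)\D$-cells in each of these parts.

Fix one, and let $W$ be its set of heavy vertices. Let $D$ be the set of vertices of $W$ with more than $\gamma\D$ neighbors outside the part, so that $|D|\le6L\D/\gamma$. Apply Lemma \ref{reg} to $G[W]$ with parameters $\gamma$ and $2k$. Call a vertex of $W\setminus D$ {\it typical} if it belongs to some $J_i$. There are at least $(k-1-6L/\gamma)\D$ typical vertices.

Apart from its edges to light vertices, a typical vertex has at most $2\gamma\D$ edges outside its subgraph $J_i$. If it has a light neighbor, its degree in $G$ is at least $(1-4\gamma)\D$. So, whether or not it has one, its degree in $J_i$ exceeds $2\gamma\D$; in particular $i\ge1$. By Lemma \ref{join}(a), $\mu(J_i)\le(L+1)\D$. Hence by (\ref{mu}), each $J_i$ has at most $(L+1)\D/(2\gamma)$ typical vertices. Also, at most $6L/\gamma^2$ of the $J_i$ have more than $\gamma\D$ vertices in $D$.

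As $k$ is large, three of the $J_i$ have a typical vertex and at most $\gamma\D$ vertices in $D$. For each of them, $J_i-D$ has an edge, and each of its vertices has at most $7\gamma\D$ edges outside it. So $J_i-D$ is $\beta$-closed, and $\mu(J_i)\ge(1-2\beta)\D$ by Lemma \ref{closed}. Lemma \ref{reg}(c) gives the cells.
\end{proof}

\subsection{Proof of Lemma \ref{reg}}

Put $m=|V(H)|$ and $\eta=\beta/(100K)$. By the degree form of Szemer\'edi's regularity lemma \cite{KS}, there are a constant $M=M(\eta)$, a partition $V_0,V_1,\dots,V_k$ of $V(H)$ with $k\le M$, and a spanning subgraph $H'$ of $H$ such that
\begin{itemize}
\item $|V_0|\le\eta m$, and the {\it clusters} $V_1,\dots,V_k$ have the same size $s$ and are independent in $H'$;
\item $d_{H'}(v)\ge d_H(v)-11\eta m$ for all $v$;
\item every pair of clusters is $\eta$-regular in $H'$, with density $0$ or more than $10\eta$.
\end{itemize}
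Note that $s\ge\D/(3M)$. In the {\it reduced graph}, two clusters are adjacent if their density is positive. Let $J_0$ be the edgeless graph on the union of the isolated clusters. Let $J_1,\dots,J_r$ be the subgraphs of $H'$ induced by the other components of the reduced graph. Then (a) and (b) hold. It remains to find a cell in a given $J=J_i$ with $i\ge1$. Let $Q$ be the corresponding component.

By regularity, two sets of more than $\eta s$ vertices in adjacent clusters are joined by an edge. This has two consequences.
\begin{itemize}
\item[(i)] Let $X_1,\dots,X_q$ be disjoint sets of more than $2\eta s$ vertices, lying in the consecutive clusters of a walk in $Q$. Then there is a path $x_1\dots x_q$ with $x_j\in X_j$. Indeed, by induction on $j$, all but at most $\eta s$ vertices of $X_j$ can be reached from $X_1$ in this way.
\item[(ii)] If $X,Y$ are sets of equal size in adjacent clusters, then some path in $H'[X\cup Y]$ misses at most $4\eta s$ of their vertices. To see this, as in \cite{BKS}, run a depth-first search until the set $E$ of finished vertices and the set $U$ of unvisited vertices have equal size. The other vertices form a path of even order, so $|E\cap X|=|U\cap Y|$ and $|E\cap Y|=|U\cap X|$. There are no $E$--$U$ edges, so all four numbers are at most $\eta s$.
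\end{itemize}

Assign to each cluster of $Q$ an adjacent cluster, and discard its vertices with fewer than $9\eta s$ neighbors there. At most $\eta s$ vertices are discarded from each cluster. Let $B$ be the set of remaining vertices of $J$. Each vertex of $B$ has at least $8\eta s$ neighbors in $B$ that lie in one cluster. We show that $B$ is the required cell.

Let $F,u,v$ be given, and put $t=\lceil3\eta s\rceil$. In $B\setminus(F\cup\{u,v\})$ choose the following pairwise disjoint sets of size $t$: a set $X_u$ of neighbors of $u$ within one cluster, a set $X_v$ of neighbors of $v$ within one cluster, and a {\it reserve} in each cluster of $Q$. Consider two disjoint $t$-sets that avoid the reserves and each lie within a cluster of $Q$. By (i), they can be joined by a path with at most $M$ inner vertices, all in the reserves. (If they lie in the same cluster, use a closed walk of length two.) Since $s$ is large, we can make $M+1$ such connections without reusing a reserve vertex. Joining $X_u$ to $X_v$ gives a $u$--$v$ path with at most $M+4\le\sqrt\D$ vertices.

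For the long path, note that each cluster of $Q$ has at least $s'=(1-11\eta)s$ vertices in $B\setminus(F\cup\{u,v\})$ outside the chosen sets. Summing the weights of a fractional matching of $J$ over each pair of clusters shows that $\mu(Q)\ge\mu(J)/s$. Take a maximum fractional matching $x$ of $Q$ with values $0,\frac12,1$. Its support has at most $k$ edges. For each edge $e$ of the support, choose $\lfloor x_es'\rfloor$ unused vertices in each of its two clusters, and take the path given by (ii).

Among the $2t$ vertices at either end of such a path, $t$ lie in one cluster. Using these $t$-sets, link the paths one after another through the reserves, starting at $X_u$ and finishing at $X_v$. At most $4t$ vertices of each path are lost. We obtain a $u$--$v$ path in $G[B\setminus F]$ whose number of vertices is at least
\[
\mu(Q)s'-k(2+4\eta s+4t)\ge\mu(J)-28\eta m\ge\mu(J)-\beta\D .
\]
This proves Lemma \ref{reg}. \qed

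\section{Proof of Theorem \ref{exact}}

Let $G$ be a $\D$-critical graph of order $n$, where $\D$ is large.

Suppose first that $n<3\D$. Lemma \ref{overfull} gives $\sum_v(\D-d(v))\le\D-2$. Choose a longest path with ends $x,y$ such that $d(x)+d(y)$ is maximum, and put $k=d(x)$. The vertex preceding any neighbor of $x$ on this path is an end of a longest path whose other end is $y$. So there are $k$ vertices of degree at most $k$, and $k(\D-k)\le\D-2$. This forces $k=\D$. Likewise $d(y)=\D$, and Lemma \ref{posa} gives the result.

From now on let $n\ge3\D$, and suppose that $c(G)<2\D$. Put $\beta=10^{-4}$, and take $K$ from Lemma \ref{many} with $L=2$. A {\it large cell} is a $0.9\D$-cell. A {\it lobe} is a set $A$ of at least two vertices such that $G[A]$ is connected, $|N(A)|=2$, and at least two vertices lie outside $A\cup N(A)$. We shall find two lobes, and a path with about $\D$ vertices through each.

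Deleting two vertices from a cell leaves it connected. Since $G$ is 2-connected and $c(G)<2\D$, Lemma \ref{join}(c) has the following consequence.
\begin{itemize}
\item[$(*)$] If $B_1,B_2,B_3$ are disjoint large cells, then some lobe contains all but at most two vertices of $B_1$ and is disjoint from $B_2\cup B_3$.
\end{itemize}

\begin{cla}\label{decomp}
Let $A$ be $V(G)$ or a lobe, and suppose that $A$ does not contain three disjoint large cells. Then Lemma \ref{reg} applies to $G[A]$ with parameters $\beta/2$ and $K$. In the resulting family, the vertices of $J_0$ have degree at most $\beta\D$ in $G$, each $J_i$ with $i\ge1$ is $\beta$-closed and contains a large cell, and $r\in\{1,2\}$.
\end{cla}

\begin{proof}
Lemma \ref{many} gives $|A|\le K\D$. Some end of an edge of $G[A]$ has degree at least $\D/2+1$, so $|A|\ge\D/2$. Thus Lemma \ref{reg} applies. A vertex of $J_i$ has at most $\beta\D/2+2\le\beta\D$ edges outside $J_i$. By Lemma \ref{closed}, each $J_i$ with $i\ge1$ contains a large cell, so $r\le2$.

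If some vertex of $A$ has degree at most $\beta\D$, then Lemma \ref{VAL}, applied to one of its neighbors in $A$, gives at least $(1-\beta)\D-1$ $\D$-vertices in $A$. So in any case $A$ has at least $\D/2$ vertices of degree greater than $\beta\D$, and $r\ge1$.
\end{proof}

In particular, every lobe contains a large cell.

\begin{cla}
$G$ has a lobe.
\end{cla}

\begin{proof}
Otherwise, by $(*)$, Claim \ref{decomp} applies to $V(G)$. By (\ref{mu}) and Lemma \ref{CC}(a),
\[
\sum_{i=1}^r\mu(J_i)\ge\frac{2e(G)-\beta\D n-\beta\D^2}{\D}\ge(0.69-\beta)n-\beta\D\ge2.06\D .
\]
Since $r\le2$, Lemma \ref{join} gives $c(G)\ge2.06\D-\beta\D$, a contradiction.
\end{proof}

Take a lobe $A_0$. By (\ref{few}), two vertices of degree two have no common neighbor. So some component of $G-(A_0\cup N(A_0))$ has at least two vertices, and its vertex set $A_0'$ is a lobe. Choose inclusion-minimal lobes $A_1\subseteq A_0$ and $A_2\subseteq A_0'$. They are disjoint, and no edge joins them.

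\begin{cla}\label{one}
Neither $A_1$ nor $A_2$ contains two disjoint large cells.
\end{cla}

\begin{proof}
Suppose that $B_1,B_2\subseteq A_1$ are disjoint large cells. Take a large cell $B_3\subseteq A_2$, and let $A'$ be the lobe given by $(*)$. The set $A_1\cup A'$ is disjoint from $B_3$, so $|N(A_1\cup A')|\ge2$. The function $|N(\cdot)|$ is submodular, and hence
\[
|N(A_1\cap A')|\le|N(A_1)|+|N(A')|-|N(A_1\cup A')|\le2 .
\]
So the component of $G[A_1\cap A']$ containing $B_1\cap A'$ is a lobe. It is disjoint from $B_2$, contrary to the minimality of $A_1$. The argument for $A_2$ is the same.
\end{proof}

For a lobe $A$ with $N(A)=\{a,b\}$, let $p(A)$ be the largest number of inner vertices of an $a$--$b$ path in $G[A\cup\{a,b\}]$. By 2-connectivity, this subgraph contains two disjoint paths from $\{a,b\}$ to any subset of $A$ with at least two vertices.

\begin{cla}\label{path}
Let $A\in\{A_1,A_2\}$ and $N(A)=\{a,b\}$.
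\begin{itemize}
\item[(a)] $p(A)\ge\D-2$, and if equality holds, then each of $a,b$ has $\D-2$ neighbors in $A$.
\item[(b)] If each of $a,b$ has at most two neighbors in $A$, then $p(A)\ge\D$.
\end{itemize}
\end{cla}

\begin{proof}
By Claim \ref{one}, Claim \ref{decomp} applies with $r=1$. If $\mu(J_1)>(1+\beta)\D$, then $A$ contains a $\D$-cell, and so $p(A)\ge\D$. We may therefore assume, by Lemma \ref{closed}, that
\begin{equation}\label{size}
\text{at most $(1+2\beta)\D$ vertices of $A$ have degree greater than $4\beta\D$.}
\end{equation}
Let $x\in A$ minimize $d(x)$, put $\delta=d(x)$, and let $y$ be a neighbor of $x$ in $A$.

\medskip\noindent{\bf Case 1.} $\delta\ge0.01\D$.

By (\ref{size}), $|A|\le(1+2\beta)\D$. Let $s$ be the number of vertices of $A$ of degree less than $0.6\D$. We first show that
\begin{equation}\label{s}
s\le\delta-4\quad\text{and}\quad|A|\ge2s+1 .
\end{equation}
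This is clear if $s=0$, so let $\delta<0.6\D$. Some $z\in A$ has $\sigma(z)\ge\D-\delta/2-2$. Indeed, if $y$ does not, then Lemma \ref{CC}(b) gives more than $\delta/2>2$ neighbors of $x$ that do. Thus $|A|-s\ge\D-\delta/2-4\ge0.69\D$, and $s\le\delta/2+2\beta\D+4$. This proves (\ref{s}).

Choose distinct $a',b'\in A$ adjacent to $a,b$, respectively. The graph $G[A]$ has minimum degree at least $\delta-2$, and all but $s$ of its vertices have degree at least $0.6\D-2$ in it. By (\ref{s}), Lemma \ref{closure} applies to $G[A]+a'b'$ with $M=\{a'b'\}$. Hence $p(A)=|A|$.

Suppose that $|A|\le\D-2$. Then $A$ has no $\D$-vertex, so the $\D$-neighbors of each vertex of $A$ are exactly $a$ and $b$. Lemma \ref{VAL} gives $d(x)\ge\D-1$, and so $|A|=\D-2$. This proves (a).

Under the hypothesis of (b), $G[A]$ has an edge $uv$ with neither end adjacent to $a$ or $b$. If $|A|\le\D-1$, then $d(u)\le\D-2$, so $v$ has three $\D$-neighbors in $A$. Each of them must be adjacent to $a$, a contradiction.

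\medskip\noindent{\bf Case 2.} $\delta<0.01\D$.

Put $\ell=\D$ under the hypothesis of (b), and $\ell=\D-1$ otherwise. We show that $p(A)\ge\ell$. Call a vertex of $A$ {\it small} if its degree is less than $0.2\D$. No two small vertices are adjacent. Let $Z$ be the set of the other vertices of $A$, and let $P$ be the set of $\D$-vertices in $A$. By Lemma \ref{VAL} applied to $xy$, and by (\ref{size}),
\[
0.99\D-1\le|P|\le|Z|\le(1+2\beta)\D .
\]
Put $j=\ell-|Z|$, so that $j\le0.011\D$. All but at most four vertices of $P$ have at least $\ell-1$ neighbors in $A$, and hence at least $j$ small neighbors.

Take two disjoint paths from $\{a,b\}$ to $Z$, with ends $a',b'\in Z$. Each has at most one inner vertex, and any inner vertex is small. To these we add disjoint paths of length two, each with a small middle vertex and both ends in $Z$, until at least $j$ small vertices have been used.

To see that this is possible, let $F$ be the set of vertices used so far, and suppose that $F$ has fewer than $j$ small vertices. Then $j\ge1$ and $|F|\le4+3(j-1)\le4j$. At least $\D/2$ vertices $v\in P\setminus F$ have $j$ or more small neighbors. For each of them choose a small neighbor $x_v\notin F$. If some $x_v$ has a second neighbor outside $F$, we can add a path. Otherwise the vertices $x_v$ are distinct and $d(x_v)\le|F|+1$. By (\ref{few}) applied to $v$, we have $d(x_v)\ge j+1$, so each $x_v$ has at least $j$ neighbors in $F$. By (\ref{few}) again, each vertex of $F$ is adjacent to at most $|F|$ of the $x_v$. Therefore
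\[
j\D/2\le|F|^2\le16j^2,
\]
which contradicts $j\le0.011\D$.

Let $M$ be the matching on $Z$ consisting of $a'b'$ and the pairs of ends of the added paths. Then $|M|\le0.012\D$. A vertex $v\in Z$ with a small neighbor has at least $0.8\D-1$ neighbors in $P$, by Lemma \ref{VAL}. Any other $v\in Z$ has at least $d(v)-2$ neighbors in $Z$. So $G[Z]$ has minimum degree at least $0.2\D-2$, and the vertices of $P$ have degree at least $0.8\D-1$ in it. Lemma \ref{closure} applies to $G[Z]+M$ with $s=|Z\setminus P|\le0.011\D$.

In the resulting Hamilton cycle, delete $a'b'$, replace the other edges of $M$ by their paths, and attach the two paths from $a$ and $b$. We obtain an $a$--$b$ path with at least $|Z|+j=\ell$ inner vertices.
\end{proof}

Since $G$ is 2-connected, some cycle meets both $A_1$ and $A_2$. It passes through each $A_i$ in a single path between the two vertices of $N(A_i)$. Replacing these paths by longest ones gives
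\begin{equation}\label{final}
c(G)\ge p(A_1)+p(A_2)+|N(A_1)\cup N(A_2)| .
\end{equation}
If $p(A_1),p(A_2)\ge\D-1$, then the right-hand side is at least $2\D$. So by Claim \ref{path}(a) we may assume that $p(A_1)=\D-2$, and that each vertex of $N(A_1)$ has at most two neighbors in $A_2$. Let $i=|N(A_1)\cap N(A_2)|$. For each of $i=0,1,2$, Claim \ref{path} gives $p(A_2)\ge\D-2+i$. Now (\ref{final}) yields
\[
c(G)\ge(\D-2)+(\D-2+i)+(4-i)=2\D .
\]
This contradiction proves Theorem \ref{exact}. \qed

\section{Proof of Theorem \ref{asym}}

The upper bound comes from a recursive construction of the kind used by Bondy and Entringer \cite{BE}; see also \cite{F}.

\begin{cla}\label{example}
For all integers $\D\ge3$ and $h\ge1$ there is a $\D$-critical graph with at least $\D(\D-1)^h$ vertices and circumference at most $2\D+4h+2$.
\end{cla}

\begin{proof}
Take the union of $\D$ disjoint perfect matchings in the complete graph of even order $\D+1$ or $\D+2$. Delete one edge to obtain $T_0$, and call the ends of this edge the {\it poles} of $T_0$. Form $T_{i+1}$ from $\D-1$ disjoint copies of $T_i$ and two new poles, by joining the first new pole to the first pole of each copy and the second new pole to the second. Let $G_h$ be $T_h$ with a new vertex joined to both poles.

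The graph $G_h$ has odd order, one vertex of degree two, and all other vertices of degree $\D$. It is therefore overfull, and contains a $\D$-critical subgraph $G$. A path between the poles of $T_i$ has at most $\D+2+2i$ vertices. A cycle of $T_{i+1}$ that is not within a copy of $T_i$ consists of the two poles and two such paths. It follows that $c(G)\le c(G_h)\le2\D+4h+2$.

By induction, $T_i$ has an edge-$\D$-coloring in which the same color is missing at both poles. For $i\ge1$, if the vertices of one copy of $T_0$ are deleted from $T_i$, then there is an edge-$\D$-coloring with color $1$ missing at one pole and color $2$ missing at the other. For $i=1$, attach the $\D-2$ remaining copies with colors $3,\dots,\D$. For larger $i$, do the same with the intact copies of $T_{i-1}$, and attach the damaged copy with colors $1$ and $2$.

So deleting any copy of $T_0$ makes $G_h$ edge-$\D$-colorable. Hence $G$ meets all $(\D-1)^h$ copies. A vertex of $G$ in a copy has two $\D$-neighbors in $G$, and at most one neighbor outside that copy. Thus each copy contains a $\D$-vertex of $G$, and therefore at least $\D$ vertices of $G$.
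\end{proof}

For $n\ge2\D$, take $h=\lceil\log_{\D-1}n\rceil-1\ge1$. Claim \ref{example} gives $f(n,\D)\le2\D+4\log_{\D-1}n+2$.

The lower bound in Theorem \ref{asym} increases with $n$. So it suffices to consider a $\D$-critical graph $G$ of order exactly $n$, where $n$ is large and $n\ge2\D$. Let $0<\eps<1$, put $\lambda=4\log_{\D-1}n$, and suppose that $c(G)<(1-\eps)(2\D+\lambda)$.

\medskip\noindent{\bf Case 1.} $\D\le\eps\lambda/4$.

Here $n\le\lambda^{\lambda/4}$, so $\lambda$ is large, and $c(G)<2\lambda$. Apply Lemma \ref{far} with $T=V(G)$. The two vertices obtained lie on a common cycle, so
\[
c(G)\ge\lambda-4\log_{\D-1}(6c(G))\ge\lambda-4\log_2(12\lambda)\ge(1-\eps/2)\lambda\ge(1-\eps)(2\D+\lambda),
\]
a contradiction.

\medskip\noindent{\bf Case 2.} $\D>\eps\lambda/4$.

Here $n\le\D^{\D/\eps}$, so $\D$ is large, and $c(G)\le L\D$ with $L=2+4/\eps$. Put $\beta=\min\{10^{-4},\eps/10\}$, and take $K$ from Lemma \ref{many}. If $n\le K\D$, then $\lambda\le5$, and Theorem \ref{exact} gives $c(G)\ge2\D\ge(1-\eps)(2\D+\lambda)$, a contradiction.

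So $n>K\D$, and $G$ has at least $\max\{3,n/(K\D)\}$ disjoint $(1-3\beta)\D$-cells. Let $T$ consist of one vertex from each. By Lemma \ref{far}, two vertices of $T$ are at distance at least
\[
2\log_{\D-1}\frac{n}{6KL\D^2}\ge\frac\lambda2-6 .
\]
Cells have diameter less than $\sqrt\D$, so the two corresponding cells are at distance at least $\lambda/2-6-2\sqrt\D$. By Lemma \ref{join}(b),
\[
c(G)\ge2(1-3\beta)\D+\lambda-4\sqrt\D-14\ge(1-\eps)(2\D+\lambda).
\]
This contradiction proves Theorem \ref{asym}. \qed

\end{document}
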